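\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\td}{\text{d}}
\newcommand{\te}{\text{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Superradiant instability of dyonic stringy black holes:
the exact parameter region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A charged scalar wave can be amplified by a charged black hole, but an
instability develops only if the amplified wave is also confined. For the
static dyonic black hole of string theory, earlier work gave sufficient
conditions for stability when the electric and magnetic charges are equal.
In this paper the mode stability problem is solved for all non-extremal
values of the mass $M$ and the charges $Q_e,Q_m$, and for every charge $q$,
mass $\mu$ and multipole of the scalar field. We prove that the black hole
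is unstable to some such field if and only if $0<|Q_e|<|Q_m|$ and
$Q_e^2+Q_m^2>M^2$. It is then a black hole bomb with neither rotation nor a
mirror. In that region a given multipole has a growing mode exactly when
$\mu$ lies strictly between $|qQ_e|/M$ and the largest field mass that
admits a stationary cloud. We also count the growing modes, obtain the
growth rate of the highly excited ones, and give an explicit, asymptotically
sharp upper bound on $\mu$. All other black holes of the family, including
those with equal charges, have no growing mode for any $q$ and $\mu$.
\end{abstract}

\maketitle

\section{Introduction}

Whether a black hole survives a small perturbation has been studied since
the work of Regge and Wheeler \cite{RW}. For charged black holes the main
obstacle to stability is superradiance \cite{Bekenstein,Review}. A bosonic
wave of charge $q$ and frequency $\omega$ gains energy in scattering when
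\begin{equation}
0<\omega<\omega_c=q\Phi_H ,
\end{equation}
where $\Phi_H$ is the electric potential of the horizon. If the wave is sent
back repeatedly, its amplitude grows exponentially. This is the black hole
bomb of Press and Teukolsky \cite{PT}.

Around a rotating black hole the mass $\mu$ of the field provides the
confinement. Stationary clouds exist at the superradiant threshold
\cite{HodCloud}, and Shlapentokh-Rothman proved that they can be deformed
into growing modes \cite{SR}. Around a static charged black hole the
electric repulsion works against this mechanism. Studies of the effective
potential found no trapping well for superradiant waves on the
Reissner-Nordstr\"om (RN) black hole \cite{HodRN,HuangMai} or on the
electric stringy black hole \cite{Li}. Other backgrounds behave differently.
Growing modes were found numerically for scalarized black holes \cite{Guo}
and for a regular black hole of nonlinear electrodynamics \cite{Dolan}, in
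the latter case for $qQ/M<\mu\lesssim q\Phi_H$. By a WKB analysis of clouds
at large field mass, Hod obtained $M\Phi_H/Q>1$ as a sufficient condition
for the instability of a spherical black hole \cite{HodSuff}.

The role of a magnetic charge was examined by Huang, Zhang, Cao, Zou and Mai
\cite{Source}. For the dyonic stringy black hole with $Q_e=Q_m$ they found
three parameter regions in which the effective potential has no well. The
dyonic RN black hole, which includes this case, was treated in
Ref.~\cite{Zou}, and Myung later argued from the far-region potential that
it has no superradiant instability at all \cite{Myung}. These works leave
open the stringy black hole with $|Q_e|\ne|Q_m|$, where the dilaton is not
constant. They also examine the shape of a potential at real frequency,
which does not by itself determine the complex spectrum.

In this paper we determine when growing modes exist on the whole
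non-extremal family. They exist for some scalar field if and only if
\begin{equation}\label{region}
0<|Q_e|<|Q_m|,\qquad Q_e^2+Q_m^2>M^2 .
\end{equation}
In this region, for every allowed $q\neq0$ and every multipole $l$, the
unstable masses form exactly the interval $|qQ_e|/M<\mu<\mu_{l0}$, where
$\mu_{l0}$ is given by the variational formula \eqref{mutop}. The region
\eqref{region} turns out to be the one where $M\Phi_H/Q_e>1$. For this
family, therefore, Hod's condition holds without a large-mass approximation,
and it is also necessary. Our exclusion of real radiating modes adapts a
method that Hintz introduced for Kerr-de Sitter black holes \cite{Hintz}.

\section{The Radial Equation and the Superradiance Condition}

We set $G=\hbar=1$, take the speed of light to be one, and use the
Einstein-frame action
\begin{equation}
\frac1{16\pi}\int \td^4x\sqrt{-g}
\left(R-2(\partial\phi)^2-\te^{-2\phi}F_{\mu\nu}F^{\mu\nu}\right).
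\end{equation}
Its static dyonic black hole is \cite{GM,KLOPV}
\begin{gather}
\td s^2=-\frac{\Delta}{\rho}\td t^2+\frac{\rho}{\Delta}\td r^2
+\rho\,(\td\theta^2+\sin^2\theta\,\td\varphi^2),\\
A=-\frac{Q_e}{r-r_0}\td t-Q_m\cos\theta\,\td\varphi,\qquad
\te^{2\phi}=\frac{r+r_0}{r-r_0},\label{gauge}
\end{gather}
where $\Delta=(r-r_+)(r-r_-)$, $\rho=r^2-r_0^2$ and
\begin{equation}
r_0=\frac{Q_m^2-Q_e^2}{2M},\qquad r_\pm=M\pm c,\qquad
c=\sqrt{M^2+r_0^2-Q_e^2-Q_m^2}.
\end{equation}
We assume throughout that it is non-extremal, $|Q_e|+|Q_m|<\sqrt2M$. Then
$c>0$ and $|r_0|<M$. Since $\Delta(r_0)=2Q_e^2$ and $\Delta(-r_0)=2Q_m^2$
are nonnegative,
\begin{equation}\label{order}
|r_0|\le r_-<r_+ .
\end{equation}

The position of the pole of $A_t$ is important. With a prime denoting
$\td/\td r$, the Maxwell and dilaton equations are
\begin{equation}
\rho\,\te^{-2\phi}A_t'=Q_e,\qquad
\rho\,(\Delta\phi')'=Q_e^2\te^{2\phi}-Q_m^2\te^{-2\phi},
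\end{equation}
and the values of $\Delta(\pm r_0)$ show that \eqref{gauge} satisfies both.
Ref.~\cite{Source} uses $A_t=-Q_e/r$. This is correct for the equal charges
analyzed there, but it does not solve the Maxwell equation when
$r_0Q_e\ne0$.

The perturbation is a test field obeying
$[(\nabla^\nu-iqA^\nu)(\nabla_\nu-iqA_\nu)-\mu^2]\Psi=0$, with $\mu\geq0$
and the Dirac condition $2qQ_m\in\mathbb Z$. We write
$\Psi=\te^{-i\omega t}R(r)Y_{lm}(\theta,\varphi)$, where the monopole
harmonics $Y_{lm}$ \cite{WuYang} have the angular eigenvalues
\begin{equation}
\lambda=l(l+1)-q^2Q_m^2\ge0,\qquad l=|qQ_m|,\ |qQ_m|+1,\ \dots
\end{equation}
With $\sigma=qQ_e$, the radial equation is
\begin{gather}
\Delta(\Delta R')'+UR=0,\qquad U=P^2-\Delta W,\label{radial}\\
P=(r+r_0)\left[\omega(r-r_0)-\sigma\right],\qquad W=\lambda+\mu^2\rho .
\end{gather}
The symmetry $(\sigma,\omega,R)\to(-\sigma,-\bar\omega,\bar R)$ allows us to
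take $\sigma\ge0$. From now on we use only \eqref{order} and $\lambda\ge0$,
so $r_0$ and $\lambda$ may be varied continuously at fixed $r_\pm$ and
$\sigma$.

At the horizon $P$ takes the value $P_+=\rho_+(\omega-\omega_c)$, where
$\rho_+=\rho(r_+)$ and
\begin{equation}\label{omegac}
\omega_c=\frac{\sigma}{r_+-r_0}.
\end{equation}
The ingoing solution is the Frobenius solution
\begin{equation}\label{RH}
R_H=(r-r_+)^{-iP_+/(2c)}\left[1+O(r-r_+)\right].
\end{equation}
It is analytic in $\omega$ and in the parameters for $\im\omega>-c/\rho_+$.
For real $\omega$ the flux $J=\Delta\im(\bar RR')$ is independent of $r$,
and
\begin{equation}\label{flux}
J[R_H]=\rho_+(\omega_c-\omega).
\end{equation}
The flux points outward when $\omega<\omega_c$. The superradiance condition
is thus $0<\omega<\omega_c$, with $\omega_c$ given by \eqref{omegac}. For
$\sigma>0$ we have
\begin{equation}\label{equiv}
\omega_c>\frac{\sigma}{M}\iff r_0>c\iff
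Q_m^2>Q_e^2\ \text{ and }\ Q_e^2+Q_m^2>M^2 .
\end{equation}
This is the origin of the region \eqref{region}.

\section{Superradiant Stability and Instability Analysis}

We first formulate the mode problem and locate its possible solutions. We
then exclude radiating modes of real frequency, and treat in turn the ranges
$\mu\le\sigma/M$, $\sigma/M<\mu\le\omega_c$ and $\mu>\omega_c$.

\subsection{The Growing Mode Condition}\label{secA}

The function $\psi=\Delta^{1/2}R$ satisfies
\begin{equation}\label{schr}
\psi''=V\psi,\qquad
V=-\frac{U+c^2}{\Delta^2}=\kappa^2-\frac{2\beta}{r}+O(r^{-2}),
\end{equation}
where
\begin{equation}
\kappa^2=\mu^2-\omega^2,\qquad \beta=M(2\omega^2-\mu^2)-\sigma\omega .
\end{equation}
The potential $V$ is holomorphic for complex $r$ with $|r|>r_+$, and the
remainder in \eqref{schr} is locally uniform in the parameters.

We use the standard description of an irregular singular point
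\cite[Ch.~7]{Olver}. For either sign of $\kappa\ne0$ there is a unique
solution with
\begin{equation}\label{jost}
\psi_\kappa=\te^{-\kappa r}r^{\beta/\kappa}\left[1+O(r^{-1})\right]
\end{equation}
as $r\to\infty$ in closed subsectors of $|\arg(\kappa r)|<3\pi/2$. The
expansion can be differentiated, and $\psi_\kappa$ is locally analytic in
the parameters. For $\kappa=0$ and $\beta\neq0$, the same result in the
variable $\sqrt r$ gives two solutions
\begin{equation}\label{thr}
r^{1/4}\exp\big(\pm2i\sqrt{2\beta r}\big)\left[1+O(r^{-1/2})\right].
\end{equation}

Write $\omega=\omega_R+i\omega_I$. For $\omega_I>0$ we choose $\re\kappa>0$.
This branch continues to $\kappa=-ik$, with $k=\sqrt{\omega^2-\mu^2}>0$, for
real $\omega>\mu$. Put $R_\infty=\Delta^{-1/2}\psi_\kappa$ and
\begin{equation}
F(\omega)=\Delta\,(R_HR_\infty'-R_H'R_\infty).
\end{equation}
This Wronskian is holomorphic near every point of the closed upper half
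plane other than $\pm\mu$. A \emph{growing mode} is a zero of $F$ with
$\omega_I>0$, that is, a solution which is ingoing at the horizon, decays at
infinity and grows in time. We denote by ${\cal N}$ the number of these
zeros, counted with multiplicity, for a fixed angular harmonic. By stability
we mean ${\cal N}=0$.

A growing mode vanishes like a positive power at $r_+$ and exponentially at
infinity. Multiplying \eqref{radial} by $\bar R/\Delta$ and integrating over
$(r_+,\infty)$ gives
\begin{equation}\label{int}
\int\left(\Delta|R'|^2+W|R|^2\right)\td r=I\,\langle(\omega-v)^2\rangle,
\qquad v=\frac{\sigma}{r-r_0}.
\end{equation}
Here $I=\int\rho^2|R|^2\Delta^{-1}\td r$, and $\langle\cdot\rangle$ is the
average with weight $\rho^2|R|^2/(I\Delta)$. The imaginary part of
\eqref{int} gives $\omega_R=\langle v\rangle$, so the right side equals
$I(\langle v^2\rangle-|\omega|^2)$. The left side is positive and
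$0\le v\le\omega_c$. Hence $|\omega|^2<\omega_c\omega_R$, or
\begin{equation}\label{disc}
|\omega-\omega_c/2|<\omega_c/2 .
\end{equation}
This is the argument of Howard's semicircle theorem \cite{Howard}. It
excludes growing modes when $\sigma=0$, so we assume $\sigma>0$ below.

Subtracting $I\langle(\omega_c-v)^2\rangle$ from both sides of \eqref{int},
we find that a growing mode also satisfies
\begin{equation}\label{energy}
{\cal E}[R]\equiv\int\left\{\Delta|R'|^2+
\left[\lambda+\rho\,(\mu^2-\omega_c^2h)\right]|R|^2\right\}\td r
=-I|\omega-\omega_c|^2<0,
\end{equation}
where
\begin{equation}\label{h}
h=\frac{(r+r_0)(r-r_+)}{(r-r_0)(r-r_-)}
=1+2\,\frac{(r_0-c)(r-r_+)-c\,(r_+-r_0)}{(r-r_0)(r-r_-)} .
\end{equation}
If $r_0\le c$, then $h<1$ outside the horizon. Therefore
\begin{equation}\label{easy}
r_0\le c,\quad \mu\ge\omega_c\quad\Longrightarrow\quad
{\cal E}[R]>0\ \text{ for all }R\ne0,\quad\text{and}\quad{\cal N}=0 .
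\end{equation}

\subsection{The Absence of Real Radiating Modes}\label{secB}

Flux conservation allows a superradiant solution of real frequency that is
ingoing at the horizon and purely outgoing at infinity. We now exclude it.
The precise statement is as follows.

\medskip\noindent\emph{Let $0<\mu\le\omega<\omega_c$. If $\omega>\mu$, then
$F(\omega)\ne0$. If $\omega=\mu>\sigma/M$, so that $\beta>0$, then
$\Delta^{1/2}R_H$ is not a multiple of the solution \eqref{thr} with the
upper sign.}
\medskip

Suppose that such a solution $R$ exists. Its flux is nonzero by
\eqref{flux}, so $R$ has no zeros. As in Ref.~\cite{Hintz}, we carry
information inward from both ends by monotone currents and obtain a
contradiction in between.

We first locate the zeros of $U$. The function $P$ vanishes at
$r_c=r_0+\sigma/\omega>r_+$, so $U(r_c)<0$, while $U(r_+)=P_+^2>0$. The
polynomial $U$ has leading term $k^2r^4$ if $\omega>\mu$, and $2\beta r^3$
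if $\omega=\mu$. In both cases it is positive at large $r$. Moreover
$U(-r_0)=-\lambda\Delta(-r_0)\le0$, so there is a zero below $r_+$. It
follows that all zeros of $U$ are real, and that exactly two of them lie
above $r_+$. These two are simple. We call them $r_1$ and $r_2$, with
$r_1<r_c<r_2$.

Set
\begin{equation}
N=|R|^2,\qquad X=\tfrac12\Delta N'=\Delta\re(\bar RR').
\end{equation}
The radial equation gives
\begin{equation}\label{Xprime}
X'=\Delta|R'|^2-UN/\Delta .
\end{equation}
Next, suppose that $U=p^2-\Delta w$ on an open interval, with $p$ and $w$
real and smooth and $p\neq0$. Define
\begin{equation}
G=\Delta R'-i|p|R ,
\end{equation}
so that $X=\re(\bar RG)$. For $p>0$ the radial equation becomes
$G'=(w-ip')R-ipG/\Delta$. With $Y=\im(\bar RG)$ we obtain
\begin{equation}
(|G|^2)'=2wX-2p'Y,\qquad \Delta X'=|G|^2+2pY+\Delta wN .
\end{equation}
Eliminating $Y$ yields
\begin{equation}\label{key}
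p\,(|G|^2)'-p'|G|^2+p'\Delta X'=\Delta w\,(pN)' .
\end{equation}
Both sides are odd in $p$, so \eqref{key} also holds for $p<0$. If $|p|$ is
smooth at the horizon and equals $-P_+$ there, then \eqref{RH} gives
$G=O(r-r_+)$. We distinguish two cases.

\bigskip\noindent\textbf{Case I: $2\omega r_+\ge\sigma$.}
This case includes $\omega=\mu>\sigma/M$. On $(r_+,r_1)$ and $(r_2,\infty)$
take $p=\sqrt U$ and $w=0$. Let $u_j$ run over all zeros of $U$, and put
\begin{equation}
S=\frac{U'}{U}=\sum_j\frac1{r-u_j},\qquad
-S'=\sum_j\frac1{(r-u_j)^2}>0 .
\end{equation}
By \eqref{key}, the current $K_1=X+2|G|^2/(\Delta S)$ satisfies
\begin{equation}\label{K1}
K_1'=\frac{2|G|^2}{\Delta S}
\left(\frac S2-\frac{S'}S-\frac{\Delta'}\Delta\right).
\end{equation}
At $r_1$ and $r_2$ the function $S$ diverges, so $K_1$ tends to $X$ there.

At the horizon, $U'(r_+)=2P_+(2\omega r_+-\sigma)-2cW(r_+)<0$. Since $S$ is
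decreasing, $S<0$ on $[r_+,r_1)$. The three terms in the bracket of
\eqref{K1} are then negative, and $K_1'\ge0$. As $K_1(r_+)=0$, we get
$X(r_1)\ge0$.

For $r>r_2$ we have $S>0$, and the inequality of arithmetic and geometric
means gives
\begin{equation}
\frac S2-\frac{S'}S\ge\sqrt{-2S'}
\ge\sqrt{\frac2{(r-r_1)^2}+\frac2{(r-r_2)^2}}
>\frac2{r-r_+}>\frac{\Delta'}\Delta .
\end{equation}
Again $K_1'\ge0$. The outgoing condition gives $G/R=O(r)$, with
$N=O(r^{-2})$ if $\omega>\mu$ and $N=O(r^{-3/2})$ if $\omega=\mu$. Thus
$K_1=O(rN)\to0$ at infinity, and $X(r_2)\le0$.

But $U<0$ on $(r_1,r_2)$, so $X$ is strictly increasing there by
\eqref{Xprime}. This is a contradiction.

\bigskip\noindent\textbf{Case II: $2\omega r_+<\sigma$.}
Here $\omega>\mu$ and $\sigma>2M\omega$. We use quadratic functions
\begin{equation}
p=\gamma\,(r+r_0)(r-b),\qquad \gamma>0,\quad b>r_+,
\end{equation}
and the current
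\begin{equation}
K_2=p\left(|G|^2/\Delta-wN\right)+p'X+\gamma\Delta N .
\end{equation}
Equation \eqref{key} gives, on either side of $b$,
\begin{equation}\label{K2}
K_2'=\frac{2p'\Delta-p\Delta'}{\Delta^2}|G|^2+4\gamma X+\gamma\Delta'N-pw'N .
\end{equation}
Direct expansion shows that
\begin{equation}
2p'\Delta-p\Delta'-\gamma\Delta\Delta'
=2\gamma\left\{\left[(M+r_0)(b-M)-c^2\right](r-r_+)
+c\,(r_++r_0)(b-r_+)\right\}.
\end{equation}
This is positive for $r>r_+$, because $M+r_0\ge c$ and $b-M>c$. Also
$\Delta'^2=4\Delta+4c^2$, so
$\Delta'(|G|^2/\Delta+N)>4|G||R|\ge4|X|$. Hence
\begin{equation}\label{K2pos}
K_2'>0\quad\text{wherever}\quad pw'\le0 .
\end{equation}
At the zero of $p$ the current is
\begin{equation}
K_2(b)=\gamma\,(b+r_0)N(b)Z(b),\qquad Z=\frac XN+\frac{\Delta}{r+r_0}.
\end{equation}

On $(r_+,r_c)$ choose $p=P$ and $w=W$, so that $\gamma=\omega$ and $b=r_c$.
There $p<0$ and $w'>0$, and $K_2(r_+)=-P_+W(r_+)N(r_+)>0$. By \eqref{K2pos},
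\begin{equation}\label{Zleft}
Z(r_c)>0 .
\end{equation}

In the outer region choose instead
\begin{equation}
\gamma=k,\qquad
b=r_0+\frac{\sigma\omega-M\mu^2}{k^2}
=r_c+\frac{\mu^2(\sigma-M\omega)}{\omega k^2}>r_c .
\end{equation}
Then $p^2-P^2=\mu^2(r+r_0)^2[D+2M(r-r_0)-(r-r_0)^2]$, and
$w=(p^2-U)/\Delta$ is
\begin{equation}
w=\lambda+\mu^2\,\frac{D\,(r+r_0)^2+\Delta(-r_0)\,\rho}{\Delta},\qquad
D=\frac{(\sigma-M\omega)^2}{k^2}-M^2 .
\end{equation}
We have $D>0$ because $\sigma-M\omega>M\omega>Mk$. By \eqref{order}, each
ratio $(r\pm r_0)/(r-r_+)$ and $(r\pm r_0)/(r-r_-)$ is positive and
nonincreasing for $r>r_+$. Thus $w\ge0$ and $w'\le0$, and $K_2$ is strictly
increasing on $(b,\infty)$.

Normalize $R=R_\infty$. From \eqref{jost},
\begin{equation}
\frac{\Delta R'}{R}=ikr^2+i\Big(\frac\beta k-2Mk\Big)r-r+O(1)=ip-r+O(1),
\qquad r^2N\to1 .
\end{equation}
So $G=[-r+O(1)]R$, and
$K_2(\infty)=k[1-w(\infty)]-2k+k=-kw(\infty)\le0$. We conclude that
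\begin{equation}\label{Zright}
Z(b)<0 .
\end{equation}

Finally, $U(b)=-\Delta(b)w(b)\le0$, so $[r_c,b]\subset[r_1,r_2]$. On this
interval \eqref{Xprime} gives $(X/N)'\ge-(X/N)^2/\Delta$. At any zero of $Z$
in the interval, therefore,
\begin{equation}
Z'\ge\frac{(r+r_0)\Delta'-2\Delta}{(r+r_0)^2}>0,
\end{equation}
where the last step uses \eqref{order}. So $Z$ cannot pass from a positive
to a negative value. This contradicts \eqref{Zleft} and \eqref{Zright}, and
completes the proof.

\subsection{Stability: The Case of $\mu\le\sigma/M$}\label{secC}

We show that ${\cal N}=0$ in this range, for every black hole. Fix $r_\pm$,
$\sigma$ and $\lambda$, and let $(r_0,\mu)$ vary in the connected set
\begin{equation}
\Pi=[-r_-,r_-]\times(0,\sigma/M).
\end{equation}
The main step is to show that growing modes cannot approach the real axis.
Suppose that a sequence of parameters converges in $\Pi$, and that
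corresponding growing modes $\omega_j$ converge to a real $\omega$. By
\eqref{disc}, $0\le\omega\le\omega_c$. There are three possibilities.

\begin{itemize}
\item $\omega>\mu$. By continuity $F(\omega)=0$. An outgoing wave has
positive flux, so $\omega<\omega_c$ by \eqref{flux}. This was excluded in
Sec.~\ref{secB}.

\item $\omega<\mu$. Again $F(\omega)=0$, and now $R_H$ decays exponentially.

\item $\omega=\mu$. Here $F$ has a branch point, and we argue directly. The
values $\beta_j$ tend to $\beta=\mu(M\mu-\sigma)<0$. Continue
$\psi_j=\Delta^{1/2}R_H(r;\omega_j)$ to the ray $r=s\,\te^{i\pi/4}$, on
which $\td^2\psi_j/\td s^2=iV_j\psi_j$. There is a constant $L$ such that,
for $s\ge L$ and all large $j$,
\begin{equation}
\re(iV_j)=2\re\omega_j\,\im\omega_j
-\frac{2\re(\beta_j\te^{i\pi/4})}{s}+O(s^{-2})>0 .
\end{equation}
Hence $|\psi_j|^2$ is convex in $s$. It tends to zero by \eqref{jost},
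because $-\pi/2<\arg\kappa_j<0$. It is therefore nonincreasing for $s\ge L$,
and the same holds for the limiting horizon solution. By \eqref{thr} the
limit must be a multiple of the solution that behaves as
$r^{1/4}\exp(-2\sqrt{2|\beta|r})$.
\end{itemize}

In the last two cases $R_H$ decays faster than any power on the real axis.
Its flux vanishes, so $\omega=\omega_c\le\mu<\sigma/M$. By \eqref{equiv},
$r_0\le c$. Multiplying \eqref{radial} by $\bar R_H/\Delta$ and integrating
gives ${\cal E}[R_H]=0$, which contradicts \eqref{easy}.

Every point of $\Pi$ thus has a neighborhood in which all growing modes stay
in one compact subset of the open upper half plane. By the argument
principle, ${\cal N}$ is finite and locally constant, hence constant on
$\Pi$. At the point $r_0=0$, $\mu=\omega_c=\sigma/r_+$ it vanishes by
\eqref{easy}. So ${\cal N}=0$ on $\Pi$. A growing mode at $\mu=0$ or
$\mu=\sigma/M$ would persist for nearby $\mu$ by Hurwitz's theorem, so these
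endpoints are stable too. We have proved
\begin{equation}\label{light}
\boxed{\ 0\le\mu\le\sigma/M\quad\Longrightarrow\quad{\cal N}=0 .\ }
\end{equation}

If $r_0\le c$, then $\omega_c\le\sigma/M$, and \eqref{easy} and
\eqref{light} together cover all masses. \emph{A black hole outside the
region \eqref{region} therefore has no growing mode for any $q$, $\mu$ and
$l$.} In the rest of this section we assume $r_0>c$.

\subsection{Instability: The Case of $\sigma/M<\mu\le\omega_c$}\label{secD}

Now the long-range force is attractive at the threshold $\omega=\mu$, where
$\beta$ takes the value $\beta_0=\mu(M\mu-\sigma)>0$. We construct a
hydrogen-like series of modes with a complex quantum defect, a notion
familiar from atomic physics \cite{Seaton}.

Use $\nu=\beta/\kappa$ as the spectral variable. With
$\omega=\sqrt{\mu^2-\kappa^2}$, the map $\kappa\mapsto1/\nu$ is holomorphic
and invertible near zero, and
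\begin{equation}\label{nu}
\kappa=\frac{\beta_0}{\nu}+O(\nu^{-3}),\qquad
\omega=\mu-\frac{\beta_0^2}{2\mu\nu^2}+O(\nu^{-4}).
\end{equation}
We put $\nu=n+z$, where $n$ is a large integer and $z$ ranges over a fixed
complex disc. Then $\arg\kappa\to0$ as $n\to\infty$.

The decaying solution has more and more oscillations on the positive axis in
this limit. We avoid them by starting from the negative axis. For a fixed
large $L>r_+$ and all large $n$,
\begin{equation}
\re V=\re\kappa^2+\frac{2\re\beta}{|r|}+O(r^{-2})>0\qquad(r\le-L).
\end{equation}
Let $\chi$ be a solution of \eqref{schr} with
$\chi\sim C\te^{\kappa r}(-r)^{-\nu}$, $C\neq0$, as $r\to-\infty$. As in
Sec.~\ref{secC}, $|\chi|^2$ is convex and hence monotone for $r\le-L$. We
may thus normalize $\chi(-L)=1$. Then $\chi$ is holomorphic in $z$, and
$|\chi|\le1$ for $r\le-L$.

This bound and the equation keep $\chi'(-L)$ bounded as $n\to\infty$. Any
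subsequential limit of $\chi$ solves the equation with $\omega=\mu$, is
bounded for $r\le-L$, and equals one at $-L$. By \eqref{thr} there is only
one such solution $\chi_0$. It is real and behaves as a multiple of
$(-r)^{1/4}\exp(-2\sqrt{-2\beta_0r})$. So $\chi\to\chi_0$, together with
its derivative, locally uniformly in $r$ and uniformly in $z$.

Continue $\chi$ to the positive axis along the upper and lower halves of the
circle $|r|=L$, and call the results $\chi_+$ and $\chi_-$. They converge to
the continuations $f$ and $\bar f$ of $\chi_0$, where
\begin{equation}
f\sim\text{const}\times r^{1/4}\exp\big(2i\sqrt{2\beta_0r}\big)
\qquad(r\to+\infty).
\end{equation}
Since $\im(\bar ff')>0$, the solutions $\chi_\pm$ are linearly independent
for large $n$. The sector of validity of \eqref{jost} for $\psi_{-\kappa}$
contains the positive axis reached from either side, so
\begin{equation}
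\chi_\pm=C\,\te^{\pm i\pi\nu}\,\te^{\kappa r}r^{-\nu}\left[1+O(r^{-1})\right]
\qquad(r\to+\infty).
\end{equation}
The growing parts cancel in $\te^{-i\pi z}\chi_+-\te^{i\pi z}\chi_-$. This
combination is therefore a nonzero multiple of the decaying solution
$\psi_\kappa$. Writing $\psi_H=\Delta^{1/2}R_H$ and
$\{\psi_1,\psi_2\}=\psi_1\psi_2'-\psi_1'\psi_2$, the exact mode condition is
\begin{equation}
F_n(z)\equiv\{\psi_H,\ \te^{-i\pi z}\chi_+-\te^{i\pi z}\chi_-\}=0 .
\end{equation}

At $\omega=\mu$, decompose the horizon solution into reflected and incident
waves, $\psi_H={\cal R}f+{\cal I}\bar f$. By \eqref{flux},
\begin{equation}\label{RI}
\left(|{\cal R}|^2-|{\cal I}|^2\right)\im(\bar ff')=\rho_+(\omega_c-\mu)\ge0 .
\end{equation}
In particular ${\cal R}\neq0$. We also have ${\cal I}\ne0$. For
$\mu<\omega_c$ this is the threshold statement of Sec.~\ref{secB}, and for
$\mu=\omega_c$ it follows from $|{\cal I}|=|{\cal R}|$. Uniformly in $z$,
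\begin{equation}
F_n(z)\longrightarrow-\{f,\bar f\}
\left({\cal I}\te^{-i\pi z}+{\cal R}\te^{i\pi z}\right).
\end{equation}
The limit has a simple zero at any $\delta$ with
$\te^{2\pi i\delta}=-{\cal I}/{\cal R}$. Fix one such $\delta$, and center
the disc there. By Hurwitz's theorem $F_n$ has a zero $z_n\to\delta$, and
\eqref{nu} gives a mode for every large $n$ with
\begin{gather}
\omega_n=\mu-\frac{\mu(M\mu-\sigma)^2}{2(n+\delta)^2}+o(n^{-3}),
\label{series}\\
\boxed{\ \im\omega_n=\frac{\mu(M\mu-\sigma)^2}{2\pi n^3}
\ln\left|\frac{\cal R}{\cal I}\right|+o(n^{-3}).\ }\label{rate}
\end{gather}
If $\mu<\omega_c$, the logarithm is positive by \eqref{RI}, and these modes
grow.

If $\mu=\omega_c$, the logarithm vanishes, and we find the sign from the
flux of $R_H$ at $r=L$. This is a smooth function of $(\omega_R,\omega_I)$,
so \eqref{flux} gives $J(L)=\rho_+(\omega_c-\omega_R)+O(|\omega_I|)$. Along
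the series \eqref{series} the first term is positive and of order $n^{-2}$,
while the second is $o(n^{-3})$. Thus $J(L)>0$ for large $n$. On the other
hand, the radial equation and the decay at infinity give
\begin{equation}
J(L)=2\omega_I\int_L^\infty\frac{\rho\,\re P}{\Delta}\,|R_H|^2\,\td r .
\end{equation}
For large $n$ we have $\re P>0$ on $[L,\infty)$, so $\omega_I>0$ here as
well. We conclude that \emph{${\cal N}=\infty$ in every multipole when
$\sigma/M<\mu\le\omega_c$.}

\subsection{Clouds and Mode Counting: The Case of $\mu>\omega_c$}\label{secE}

A \emph{cloud} is a solution with $\omega=\omega_c$ that is regular at the
horizon and decays at infinity. For $\mu>\omega_c$, regard ${\cal E}$ in
\eqref{energy} as a quadratic form in $L^2((r_+,\infty),\td r)$, defined on
all $R$ with $\int(\Delta|R'|^2+\rho|R|^2)\td r<\infty$. Its potential tends
to $+\infty$ at large $r$. Near the horizon its kinetic term is equivalent
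to the radial Dirichlet form of a disc with radial coordinate
$\sqrt{r-r_+}$. The spectrum is therefore discrete. The domain excludes the
logarithmic solution at the horizon, so the eigenvalues are simple. We write
them as $\lambda-\Lambda_n(\mu)$, with
\begin{equation}
\Lambda_0(\mu)>\Lambda_1(\mu)>\cdots\to-\infty .
\end{equation}
A cloud exists exactly when $\lambda=\Lambda_n(\mu)$ for some $n$.

We count the growing modes by lowering $\lambda$ from a large value. For
$\lambda\ge\Lambda_0$ the form ${\cal E}$ is nonnegative, and ${\cal N}=0$
by \eqref{energy}. The closed half disc defined by \eqref{disc} and
$\omega_I\geq0$ does not contain $\pm\mu$, so $F$ is holomorphic near it. A
real zero of $F$ in it is a decaying solution. Its flux vanishes, which
forces $\omega=\omega_c$. Hence ${\cal N}$ changes only when a zero passes
through $\omega_c$, and this happens only at $\lambda=\Lambda_n$.

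The direction of the crossing is found as in the Kerr problem \cite{SR}. At
a cloud, rescale $R_\infty$ by a constant so that $R_\infty=R_H=R$, which is
real. Let a dot denote $\partial_\omega$ or $\partial_\lambda$.
Differentiating \eqref{radial} gives, for both solutions,
\begin{equation}
\big[\Delta(R\dot R'-R'\dot R)\big]'=-\dot UR^2/\Delta .
\end{equation}
For $R_H$ the bracket tends to $-i\dot P_+$ at the horizon, by \eqref{RH}.
For $R_\infty$ it tends to zero at infinity. Their difference gives
$\dot F=i\dot P_++\int\dot UR^2\Delta^{-1}\td r$, that is,
\begin{equation}
\partial_\omega F=i\rho_++2\int\frac{\rho PR^2}{\Delta}\td r,\qquad
\partial_\lambda F=-\int R^2\,\td r .
\end{equation}
The integrals are real, and they converge because $P_+=0$. The zero is
therefore simple, and it moves according to
\begin{equation}
\im\frac{\td\omega}{\td\lambda}
=-\frac{\rho_+\int R^2\,\td r}{|\partial_\omega F|^2}<0 .
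\end{equation}
Exactly one mode enters the upper half plane each time $\lambda$ decreases
through a value $\Lambda_n$. Thus ${\cal N}$ is the number of $n$ with
$\Lambda_n(\mu)>\lambda$.

It remains to express this in terms of the mass. By the min-max principle,
each $\Lambda_n(\mu)$ is continuous, strictly decreasing, and negative for
large $\mu$. By \eqref{h}, $\rho(1-h)=-2(r_0-c)r+O(1)$ at large $r$. Take a
nonzero smooth function $\zeta$ supported in $(1,2)$ and let
$R_s=\zeta(r/s)$. At $\mu=\omega_c$,
\begin{equation}
\frac{{\cal E}[R_s]}{\int|R_s|^2\td r}\le-2\omega_c^2(r_0-c)s+O(1)
\longrightarrow-\infty\qquad(s\to\infty).
\end{equation}
Using $n+1$ such functions with disjoint supports, we see that
$\Lambda_n(\mu)>\lambda$ when $\mu$ is close enough to $\omega_c$. So for
each $l$ and $n$ there is a unique cloud mass $\mu_{ln}>\omega_c$ with
$\Lambda_n(\mu_{ln})=\lambda$. Since $\Lambda_n(\mu)\to-\infty$ at each
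fixed $\mu>\omega_c$, these masses satisfy
$\mu_{l0}>\mu_{l1}>\cdots\to\omega_c$. We obtain
\begin{equation}\label{count}
\boxed{\ {\cal N}=\#\{n\ge0:\ \mu_{ln}>\mu\}\qquad(\mu>\omega_c).\ }
\end{equation}
At $\mu=\mu_{l0}$ the form ${\cal E}$ is nonnegative and vanishes on the
cloud. The upper end of the unstable interval is therefore
\begin{equation}\label{mutop}
\mu_{l0}^2=\max_{R\neq0}
\frac{\int\left[(\omega_c^2\rho h-\lambda)|R|^2-\Delta|R'|^2\right]\td r}
{\int\rho\,|R|^2\,\td r}.
\end{equation}

In particular $\mu_{l0}^2<\omega_c^2h_m$, where $h_m>1$ is the maximum of
$h$ outside the horizon. The quadratic
$h_m(r-r_0)(r-r_-)-(r+r_0)(r-r_+)$ has a double zero, and the vanishing of
its discriminant reads
\begin{equation}
(r_--r_0)^2h_m^2-2(a_1+a_2)h_m+(r_++r_0)^2=0,
\end{equation}
with $a_1=(r_+-r_0)(r_-+r_0)$ and $a_2=4cr_0$. Since
$a_1-a_2=(r_--r_0)(r_++r_0)$, the roots are
$(r_++r_0)^2/(\sqrt{a_1}\pm\sqrt{a_2})^2$. The bound
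$h<(r_++r_0)/(r_+-r_0)<(r_++r_0)^2/a_1$ selects the upper sign. Hence
\begin{equation}\label{mumax}
\omega_c<\mu_{l0}<\mu_{\max}\equiv
\frac{(r_++r_0)\,\omega_c}{\sqrt{(r_+-r_0)(r_-+r_0)}+2\sqrt{cr_0}} .
\end{equation}
This upper bound is asymptotically sharp. Fix the black hole, take the
lowest multipole $l=|qQ_m|$, and let $|q|\to\infty$. Then $\lambda=|qQ_m|$,
whereas $\omega_c^2$ is proportional to $q^2$. Trial functions in
\eqref{mutop} that are independent of $q$ and supported arbitrarily near the
maximum of $h$ give $\mu_{l0}/\mu_{\max}\to1$.

\section{Summary}

We have determined when a charged scalar test field has growing modes on a
non-extremal dyonic stringy black hole. If the conditions
\[
0<|Q_e|<|Q_m|,\qquad Q_e^2+Q_m^2>M^2
\]
do not both hold, there is no growing mode for any charge, mass or multipole
of the field. In particular, for $Q_e=Q_m$ the stable regions of
Ref.~\cite{Source} extend to the whole parameter space. If both conditions
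hold, then for every $q\ne0$ allowed by the Dirac condition, the number of
growing modes in each harmonic of multipole $l$ is
\begin{equation}
{\cal N}=
\begin{cases}
0, & 0\le\mu\le|qQ_e|/M,\\
\infty, & |qQ_e|/M<\mu\le|qQ_e|/(r_+-r_0),\\
n+1, & \mu_{l,n+1}\le\mu<\mu_{ln}\quad(n=0,1,2,\dots),\\
0, & \mu\ge\mu_{l0}.
\end{cases}
\end{equation}
The cloud masses $\mu_{ln}$ decrease to $|qQ_e|/(r_+-r_0)$. The largest is
given by \eqref{mutop} and bounded by \eqref{mumax}. In the second range the
highly excited modes obey \eqref{series} and \eqref{rate}.

As an example, take $Q_e^2=3M^2/25$ and $Q_m^2=28M^2/25$, so that $r_0=M/2$
and $r_+=11M/10$. Every field with $1<M\mu/|qQ_e|\le5/3$ then has infinitely
many growing modes in every multipole.

The magnetic charge acts through the dilaton. When $|Q_m|>|Q_e|$, the
dilaton strengthens the electric field near the horizon, while the
long-range force is still set by $M\mu-qQ_e$. Once $r_+-r_0<M$, a wave can
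be gravitationally bound and superradiant at the same time.

The analysis is linear and concerns modes of a field with constant mass in
the Einstein frame. Exactly extremal black holes and the end state of the
instability are not treated here. It would be interesting to learn whether
the clouds continue to hairy black holes when their backreaction is
included.

\end{document}
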